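# Growth Vectors of Distributions and the Codimensions of their Strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V$ be a distribution of rank $r\ge2$ on an $n$-manifold. We determine all sequences that occur as the growth vector of $\mathcal V$ at a point. The criterion is $a_k\le ra_{k-1}$ for all $k$, where $a_k$ counts the monomials of weight $k$ for the weights defined by the sequence. It is proven that the jets with a given growth vector form a smooth manifold, whose codimension $c$ is given by an explicit formula, and that the growth vector occurs stably in $p$-parameter families if and only if $c\le n+p$. As an application, we find the sharp asymptotics of the degree of nonholonomy in generic families.

*2020 MSC*: **58A30, 53C17, 58A20, 93B29.**

*keywords*: Growth vector, derived flag, privileged coordinates, stratification of jets, degree of nonholonomy

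## 1. Introduction

The growth vector is the first local invariant of a distribution. It records the dimensions at a point of the spaces spanned by Lie brackets of bounded length [10]. Two questions arise at once. Which sequences of integers are growth vectors? And how many conditions must a distribution satisfy in order to have a given one?

Answers are known in special situations. The increments of a growth vector are bounded by the dimensions of the graded pieces of a free Lie algebra, and a generic distribution grows as fast as possible at a generic point [4]. Typical singularities have been studied in low dimension and corank [8,13], and the growth vectors of Goursat distributions were found by Jean [7]. Kazarian and Shapiro [9] treat the degeneracy loci of a generic distribution as determinantal loci of a map from the free Lie algebra to the tangent space, and compute their dual classes. That map is constrained, however, because its kernel is a subalgebra. For deeper singularities the free Lie algebra bounds are not sufficient and the determinantal codimension is wrong. As far as we know, neither question has been answered in general.

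The main aim of this paper is to answer both, for every rank and dimension. Given a sequence $n_1\le\dots\le n_s\le n$, put $n_0=0$, $d_k=n_k-n_{k-1}$, and define integers $g_k$ by

$$(1-rt)\prod_{k=1}^s(1-t^k)^{-d_k}=1-\sum_{k\ge1}g_kt^k.\tag{1.1}$$

We prove that the sequence is a growth vector exactly when $g_1,\dots,g_s\ge0$, and that the corresponding jets then form a manifold of codimension

$$c=\sum_{k=1}^s g_k\,(n-n_k).\tag{1.2}$$

These results do for distributions what Boardman's theorem [3] does for maps. We also prove that a generic $p$-parameter family can exhibit the sequence precisely when $c\le n+p$.

Our starting point is the theory of privileged coordinates of Hermes [6] and Bellaïche [2], of which we prove the version we need. Identity (1.1) has a known algebraic meaning. It is Petrogradsky's Schreier formula [11] for the numbers of free generators of a graded subalgebra of a free Lie algebra; see also [1]. The existence criterion could be derived from that theory, but we give a direct construction.

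All our results concern the growth vector at a point. We do not settle the different problem of which growth vectors can be constant on an open set.

Section 2 fixes notation and treats privileged coordinates. The existence criterion is proved in section 3, and the results on strata and generic families in section 4. Section 5 contains examples and the application to the degree of nonholonomy.

## 2. Preliminaries

*2.1. Growth vectors.* All objects are smooth and $r\ge2$. Let $X=(X_1,\dots,X_r)$ be germs of vector fields at $0\in\mathbb R^n$. Let $D^k\subset T_0\mathbb R^n$ be spanned by the values at $0$ of their iterated brackets of length at most $k$.

**Definition 2.1.** The *growth vector of length $s$* of $X$ is $\mathbf n=(n_1,\dots,n_s)$, where $n_k=\dim D^k$. The least $k$ with $n_k=n$ is the *degree of nonholonomy*.

We require neither $n_s=n$ nor $n_1=r$. If $n_1=r$, then $X$ spans a rank $r$ distribution, and $\mathbf n$ depends only on that distribution.

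*2.2. Weights and defects.* Let $\mathbf n$ be any sequence $0\le n_1\le\dots\le n_s\le n$. Put $n_0=0$, $n_{s+1}=n$ and $d_k=n_k-n_{k-1}$. Give the coordinate $x_i$ the weight

$$w_i=k\quad\text{if}\quad n_{k-1}<i\le n_k,\qquad 1\le k\le s+1 .$$

Let $\mathcal P_k$ be the space of polynomials homogeneous of weight $k$. Put $a_k=\dim\mathcal P_k$, with $a_k=0$ for $k<0$.

**Definition 2.2.** The *defects* of $\mathbf n$ are the integers
$$g_k=ra_{k-1}-a_k,\qquad 1\le k\le s.$$
The sequence $\mathbf n$ is *admissible* if all its defects are non-negative.

These are the coefficients in (1.1), and (1.2) may be rewritten as

$$c=c(\mathbf n)=\sum_{i=1}^n\ \sum_{1\le k<w_i}g_k.\tag{2.1}$$

Let $\mathcal O$ be the ring of germs of functions at $0$. Let $W^k\subset\mathcal O$ consist of the germs whose Taylor series contain only monomials of weight at least $k$. The vector field $x^\alpha\partial_i$ has weight $w\cdot\alpha-w_i$. We write $\mathfrak X_q$ for the polynomial fields homogeneous of weight $q$, so that

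$$\dim\mathfrak X_q=\sum_i a_{w_i+q}.\tag{2.2}$$

The space $\mathfrak X_{\ge q}$ of germs is defined by Taylor series, and $\mathfrak X_{<0}=\bigoplus_{q<0}\mathfrak X_q$.

*2.3. The order filtration.* For a word $I=(i_1,\dots,i_k)$ put $X_I=X_{i_1}\cdots X_{i_k}$. Define
$$F^k=\{\varphi\in\mathcal O:\ X_I\varphi(0)=0\ \text{ for all } |I|<k\},$$
the empty word being included. Thus $F^1=W^1$, and for $k\ge1$

$$F^{k+1}=\{\varphi\in F^1:\ X_j\varphi\in F^k,\ 1\le j\le r\}.\tag{2.3}$$

**Lemma 2.1.** (cf. [2,6]) *If $X$ has growth vector $\mathbf n$, there are coordinates centred at $0$ in which $F^k=W^k$ for $1\le k\le s+1$.*

*Proof.* Let $\mathfrak f=\bigoplus\mathfrak f_k$ be the free Lie algebra on $r$ letters, acting through $X$. For each $k\le s$ choose $d_k$ elements of $\mathfrak f_k$ whose values at $0$ give a basis of $D^k/D^{k-1}$. Number all these elements $Y_1,\dots,Y_{n_s}$, so that $Y_i$ has degree $w_i$.

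Complete the chosen elements of degree $k$ to a basis of $\mathfrak f_k$. From each added element subtract the combination of the $Y_i$ with $w_i\le k$ that has the same value at $0$. We obtain elements $Z$ which vanish at $0$.

The top-degree terms of the $Y$'s and $Z$'s form a homogeneous basis of $\mathfrak f_1\oplus\dots\oplus\mathfrak f_s$. By the Poincaré–Birkhoff–Witt theorem, the words of length at most $k\le s$ span the same space as the ordered monomials of degree at most $k$, in which we place the $Z$'s on the left. A monomial beginning with some $Z$ sends every function to one vanishing at $0$. Hence
$$F^{k+1}=\{\varphi:\ Y_1^{\alpha_1}\cdots Y_{n_s}^{\alpha_{n_s}}\varphi(0)=0\ \text{ whenever } w\cdot\alpha\le k\},\qquad k\le s.$$

Complete the $Y_i$ to a local frame $Y_1,\dots,Y_n$, and use the chart
$$x\mapsto\exp(x_nY_n)\circ\dots\circ\exp(x_1Y_1)(0).$$
In it, $\partial^\alpha\varphi(0)=Y_1^{\alpha_1}\cdots Y_n^{\alpha_n}\varphi(0)$, and the lemma follows. ∎

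If $X_1,\dots,X_r\in\mathfrak X_{\ge-1}$, let $\widehat X_j$ be the component of $X_j$ of weight $-1$, and define
$$\delta_k:\mathcal P_k\to(\mathcal P_{k-1})^r,\qquad \delta_kP=(\widehat X_1P,\dots,\widehat X_rP).$$

**Proposition 2.2.** *Fix a sequence $\mathbf n$ and coordinates. The following are equivalent.*

1. *$F^k=W^k$ for $1\le k\le s+1$.*
2. *Each $X_j$ lies in $\mathfrak X_{\ge-1}$, and $\delta_1,\dots,\delta_s$ are injective.*

*When they hold, $X$ has growth vector $\mathbf n$.*

*Proof.* Assume 1. By (2.3), $X_jx_i\in W^{w_i-1}$, so $X_j\in\mathfrak X_{\ge-1}$. Suppose $P\in\mathcal P_k$ and $\delta_kP=0$, where $1\le k\le s$. Then $X_jP\in W^k=F^k$ for all $j$. Therefore $P\in F^{k+1}=W^{k+1}$, and $P=0$.

Assume 2. Each $X_j$ lowers weight by at most one, so $W^k\subset F^k$. Suppose inductively that $F^k=W^k$, where $k\le s$. Let $\varphi\in F^{k+1}$, and let $P$ be its component of weight $k$. Since $X_j\varphi\in F^k=W^k$, we have $\delta_kP=0$. Thus $P=0$ and $\varphi\in W^{k+1}$.

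Finally, $a_k$ equals $d_k$ plus a function of $d_1,\dots,d_{k-1}$. By Lemma 2.1, the numbers $\dim F^k/F^{k+1}$, $k\le s$, therefore determine the growth vector of $X$. Under condition 1 they are the numbers $a_k$ of $\mathbf n$. ∎

**Definition 2.3.** A tuple satisfying these conditions is *adapted* to $\mathbf n$. An adapted tuple with all $X_j\in\mathfrak X_{-1}$ is a *model* of $\mathbf n$.

For an adapted tuple, composing the maps $\delta_k$ shows that

$$\iota:\mathcal P_k\to(\mathbb R^r)^{\otimes k},\qquad \iota(P)=(\widehat X_IP)_{|I|=k},\tag{2.4}$$

is injective for $0\le k\le s$.

## 3. Realisation of growth vectors

**Theorem 3.1.** *A sequence $\mathbf n$ is the growth vector of $r$ vector fields at a point of $\mathbb R^n$ if and only if it is admissible. Every admissible sequence has a model. In particular, the growth vectors of rank $r$ distributions are exactly the admissible sequences with $n_1=r$.*

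*Proof.* If $X$ has growth vector $\mathbf n$, then it is adapted in suitable coordinates, by Lemma 2.1. Injectivity of $\delta_k$ gives $a_k\le ra_{k-1}$.

Conversely, let $\mathbf n$ be admissible. A tuple in $(\mathfrak X_{-1})^r$ is specified by arbitrary elements
$$\delta x_i=(X_1x_i,\dots,X_rx_i)\in(\mathcal P_{w_i-1})^r.$$
Suppose these have been chosen for $w_i<k$, where $k\le s$, in such a way that $\delta_1,\dots,\delta_{k-1}$ are injective. Let $\mathcal P_k'\subset\mathcal P_k$ consist of the polynomials in the variables of weight less than $k$. It has dimension $a_k-d_k$, and $\delta_k$ is already defined on it.

We claim that $\delta_k$ is injective on $\mathcal P'_k$. We may assume $n_{k-1}>0$, since otherwise $\mathcal P'_k=0$. The choices made so far define $r$ vector fields on $\mathbb R^{n_{k-1}}$. By Proposition 2.2 their growth vector is $(n_1,\dots,n_{k-1})$, so their brackets span the tangent space near $0$. A polynomial annihilated by all of them is therefore constant, which proves the claim.

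It follows that

$$\dim\ (\mathcal P_{k-1})^r/\delta_k\mathcal P_k'=ra_{k-1}-a_k+d_k=d_k+g_k\ \ge\ d_k.\tag{3.1}$$

Choose the $d_k$ elements $\delta x_i$ with $w_i=k$ to be independent in this quotient. Then $\delta_k$ is injective on $\mathcal P_k$. After step $s$, put $\delta x_i=0$ for $w_i=s+1$. The result is a model, and it has growth vector $\mathbf n$ by Proposition 2.2. ∎

The proof uses only linear algebra, and establishes the correctness of the following procedure.

---

**Algorithm Realise**

`INPUT:` Integers $r$, $n$ and a sequence $\mathbf n=(n_1,\dots,n_s)$.

1. Compute the defects from (1.1). If one is negative, stop: $\mathbf n$ is not a growth vector.
2. For $k=1,\dots,s$, compute $\delta_k\mathcal P'_k$ and choose $d_k$ elements of $(\mathcal P_{k-1})^r$ independent modulo this subspace. Assign them as $\delta x_i$, $n_{k-1}<i\le n_k$.
3. Put $\delta x_i=0$ for $i>n_s$, and $X_j=\sum_i(\delta x_i)_j\,\partial_i$.

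`OUTPUT:` Polynomial vector fields with growth vector $\mathbf n$ at $0$.

---

When $n_s=n$, the models are the nilpotent approximations of tuples with growth vector $\mathbf n$. The same construction classifies them.

**Theorem 3.2.** *Let $\mathbf n$ be admissible, with $n_s=n$. Its models, taken up to weight-preserving polynomial changes of coordinates, are parametrised by a tower of Grassmann bundles with fibres $\mathrm{Gr}(d_k,d_k+g_k)$, $1\le k\le s$. This tower is a compact connected manifold of dimension $\sum d_kg_k$.*

*Proof.* To a model attach the spaces $S_k=\iota(\mathcal P_k)\subset S_{k-1}\otimes\mathbb R^r$. They are unchanged by the allowed changes of coordinates.

By Leibniz' rule, $\iota$ takes products to shuffle products. So $S'_k=\iota(\mathcal P'_k)$ is determined by $S_1,\dots,S_{k-1}$, and it has constant dimension. By (3.1), $S_k/S_k'$ is a $d_k$-plane in the $(d_k+g_k)$-dimensional space $(S_{k-1}\otimes\mathbb R^r)/S'_k$. Every such plane can be chosen in step 2 of the algorithm.

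Suppose two models, with maps $\iota$ and $\tilde\iota$, have the same spaces $S_k$. In weights at most $s$, the bijection $\tilde\iota^{-1}\iota$ is multiplicative and intertwines the two tuples. Its values on $x_1,\dots,x_n$ define a weight-preserving change of coordinates which identifies the models. ∎

## 4. The strata and their occurrence in families

Fix an admissible sequence $\mathbf n$ and an integer $N\ge s$. Let $J$ be the vector space of $N$-jets at $0$ of $r$-tuples of vector fields. Let $\Sigma(\mathbf n)\subset J$ be the set of jets with growth vector $\mathbf n$.

Let $L\subset J$ be the subspace of jets of tuples in $\mathfrak X_{\ge-1}$. We identify $J/L$ with $(\bigoplus_{q\le-2}\mathfrak X_q)^r$. The adapted jets form a non-empty open subset $U\subset L$. For a tuple $X$ in $\mathfrak X_{\ge-1}$, define
$$T_X:\mathfrak X_{<0}\to J/L,\qquad T_XY=([Y,X_1],\dots,[Y,X_r])\bmod L.$$

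**Lemma 4.1.** *Let $X$ be adapted, let $0\ne Y\in\ker T_X$, and let $\widehat Y$ be the non-zero component of $Y$ of lowest weight. Then $\widehat Y(0)\ne0$. In particular, $T_X$ is injective on the fields that vanish at $0$.*

*Proof.* Let $\widehat Y$ have weight $-m$, where $m\ge1$. The component of $[Y,X_j]$ of weight $-m-1$ is $[\widehat Y,\widehat X_j]$, so this bracket is zero.

Suppose $\widehat Y(0)=0$. If $w_i<m$, then $\widehat Yx_i=0$. Otherwise $\widehat Yx_i\in\mathcal P_{w_i-m}$ with $w_i-m\le s$, and for every word of length $w_i-m$,
$$\widehat X_I\widehat Yx_i(0)=\widehat Y\widehat X_Ix_i(0)=0.$$
Injectivity of (2.4) gives $\widehat Yx_i=0$. Thus $\widehat Y=0$, a contradiction. ∎

**Theorem 4.2.** *The set $\Sigma(\mathbf n)$ is an embedded submanifold of $J$ of codimension $c(\mathbf n)$. At an adapted jet $X$, its tangent space is $L+\{[Y,X]:Y(0)=0\}$.*

*Proof.* Let $G$ be the real algebraic group of $(N+1)$-jets of diffeomorphisms fixing $0$. It acts on $J$ and on flags of subspaces of the space of $(N+1)$-jets of functions.

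Let $\mathcal F$ be the orbit of the flag $W=(W^k)_{k\le s+1}$. As an orbit of an algebraic action, it is an embedded submanifold of a flag manifold. The stabiliser of $W$ is defined by the conditions $\phi^*x_i\in W^{w_i}$, and its Lie algebra consists of the jets of $\mathfrak X_{\ge0}$. Hence $T_W\mathcal F$ is identified with the space of fields in $\mathfrak X_{<0}$ that vanish at $0$, and $\dim\mathcal F=\dim\mathfrak X_{<0}-n$.

By Lemma 2.1, the order filtration defines a $G$-equivariant map $\pi:\Sigma(\mathbf n)\to\mathcal F$. It is continuous, because each $F^k$ is the kernel of a linear map which depends continuously on $X$ and has constant rank on $\Sigma(\mathbf n)$. By Proposition 2.2, $\pi^{-1}(W)=U$.

Choose a smooth section $\sigma$ of $G\to\mathcal F$ over a neighbourhood $\mathcal F'$ of $W$, with $\sigma(W)=1$. The smooth map
$$\mathcal F'\times U\to J,\qquad (f,X)\mapsto\sigma(f)\cdot X,$$
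is a homeomorphism onto the open subset $\pi^{-1}(\mathcal F')$ of $\Sigma(\mathbf n)$. Its inverse is $X\mapsto(\pi X,\sigma(\pi X)^{-1}X)$. At $(W,X)$ its differential in the first factor, taken modulo $L$, is the restriction of $\pm T_X$. By Lemma 4.1 the map is an immersion there.

So $\Sigma(\mathbf n)$ is a submanifold near each point of $U$, with the stated tangent space. Since $\Sigma(\mathbf n)=G\cdot U$, it is a submanifold everywhere. By (2.2) and (2.1), its codimension is
$$\dim J/L-\dim\mathcal F=\sum_i\Big(r\sum_{k\le w_i-2}a_k-\sum_{1\le k\le w_i-1}a_k\Big)=c(\mathbf n).\qquad∎$$

We turn to families. The inequality $c\le n+p$ does not by itself guarantee that a family can meet $\Sigma(\mathbf n)$ transversally, because the derivatives of a jet extension along the manifold are not arbitrary. We need a numerical lemma. For $1\le m\le s+1$, let $c^{(m)}$ be the part of the sum (2.1) taken over the pairs $(i,k)$ with $w_i-k\le m$.

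**Lemma 4.3.** *Let $\mathbf n$ be admissible.*

1. *If $k,l\ge1$, $k+l\le s$ and $g_k>0$, then $d_{k+l}+g_{k+l}\ge d_l$.*
2. *For each $m$, either $c^{(m)}=c$ or $c^{(m)}\ge n_m$.*

*Proof.* For part 1 we may assume $d_l>0$. Then $w_1=1$, since $a_1=0$ would force $a_1=\dots=a_s=0$. For $0\le i\le n_s$, define numbers $\beta^i_j$ by
$$(1-rt)\prod_{h\le i}(1-t^{w_h})^{-1}=1-\sum_{j\ge1}\beta_j^it^j .$$
These are the counts that arise in Lazard elimination [12]. Passing from $i-1$ to $i$ leaves $\beta_j$ unchanged for $j<w_i$, lowers $\beta_{w_i}$ by one, and gives

$$\beta^i_j=\beta_j^{i-1}+\beta^i_{j-w_i},\qquad j>w_i.\tag{4.1}$$

For $j\le s$ we therefore have $\beta^i_j=g_j$ when $i\ge n_j$, and $\beta_j^i=g_j+n_j-i$ when $n_{j-1}\le i\le n_j$. By admissibility and induction, all $\beta^i_j$ are non-negative. So $\beta^i_j$ is non-decreasing in $i$ for $i\le n_{j-1}$. Also $\beta^1_j=r-1\ge1$ for every $j$.

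Let $w_i=l$. If $k\le l$, then $\beta^i_k\ge g_k\ge1$. If $k>l$, then $\beta^i_k\ge\beta^1_k\ge1$. By (4.1), each of the $d_l$ indices of weight $l$ raises $\beta_{k+l}$ by at least one. Hence
$$d_{k+l}+g_{k+l}=\beta_{k+l}^{\,n_{k+l-1}}\ge\beta^{\,n_l}_{k+l}\ge d_l.$$

For part 2, suppose $c^{(m)}<c$. Then $g_k>0$ for some $k<w_n-m$. Take the largest such $k$, and note that $k+m\le s$.

The pairs $(i,k)$ with $k<w_i\le k+m$ contribute at least $d_{k+1}+\dots+d_{k+m}$ to $c^{(m)}$. If $1\le l\le m$ and $g_{k+l}>0$, then $w_n-m\le k+l<w_n$ by the choice of $k$. So the pair $(n,k+l)$ contributes $g_{k+l}$. By part 1,
$$c^{(m)}\ge\sum_{l=1}^m(d_{k+l}+g_{k+l})\ge\sum_{l=1}^md_l=n_m.\qquad∎$$

**Proposition 4.4.** *There is an adapted polynomial tuple $X$ such that the map $x\mapsto j^N_xX$ has rank $\min(n,c)$ at $0$ in the directions normal to $\Sigma(\mathbf n)$.*

*Proof.* The derivative of this map along a constant field $v$ is the jet of $[v,X]$. The space $\mathfrak X_{<0}$ is the direct sum of the constant fields and its elements vanishing at $0$. By Theorem 4.2 and Lemma 4.1, the rank in question is $n-\dim\ker T_X$. It suffices to find an adapted $X$ with

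$$\dim\ker T_X\le\max(0,n-c).\tag{4.2}$$

We look for $X$ in $L'=(\mathfrak X_{-1}\oplus\dots\oplus\mathfrak X_{s-1})^r$, in which the adapted tuples form a non-empty open set. For $1\le m\le s+1$, let $\mathcal Y_m$ be the open subset of $\mathfrak X_{-m}\oplus\dots\oplus\mathfrak X_{-1}$ on which the component $\widehat Y$ of weight $-m$ does not vanish at $0$.

For $Y\in\mathcal Y_m$, each map $\operatorname{ad}\widehat Y:\mathfrak X_q\to\mathfrak X_{q-m}$ is onto. Indeed, $\widehat Y$ can be rectified near $0$, so the equation $[\widehat Y,Z']=Z$ has a local solution, and we take its component of weight $q$. Working upwards through the weights, we see that the linear map
$$L'\to(\mathfrak X_{-m-1}\oplus\dots\oplus\mathfrak X_{-2})^r,\qquad X\mapsto T_XY,$$
is onto. So the set
$$\mathcal I_m=\{(X,Y)\in L'\times\mathcal Y_m:\ T_XY=0\}$$
is empty or a manifold of dimension $\dim L'+\chi_m$, where, by (2.2),
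$$\chi_m=\sum_{q=1}^m\sum_i\big(a_{w_i-q}-ra_{w_i-q-1}\big)=n_m-c^{(m)}.$$
Lemma 4.3 gives $\chi_m\le\max(0,n-c)$.

By Sard's theorem, we may choose an adapted $X$ which is a regular value of all the projections $\mathcal I_m\to L'$. Suppose $\ker T_X\ne0$, and let $-m$ be the lowest weight occurring in its elements. By Lemma 4.1, the fibre of $\mathcal I_m$ over $X$ is a non-empty open subset of $\ker T_X$. Hence $\dim\ker T_X=\chi_m$, and (4.2) follows. ∎

Let $M$ be an $n$-manifold that carries a rank $r$ distribution, and let $\Lambda$ be a $p$-manifold, $p\ge0$. A *family* is a rank $r$ distribution on $M$ depending smoothly on a point of $\Lambda$. Families are given the Whitney $C^\infty$ topology.

**Theorem 4.5.** *Let $\mathbf n$ be admissible, with $n_1=r$.*

1. *For a residual set of families, the points of $M\times\Lambda$ with growth vector $\mathbf n$ form a submanifold of codimension $c(\mathbf n)$, possibly empty. It is empty if $c(\mathbf n)>n+p$.*
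2. *If $c(\mathbf n)\le n+p$, then every family in some non-empty open set has a point with growth vector $\mathbf n$.*

*Proof.* Passing from the jet of a frame to the jet of the distribution it spans is a surjective submersion, and $\Sigma(\mathbf n)$ is a union of its fibres. The image is therefore a submanifold of codimension $c$. It is invariant under changes of coordinates, so it defines a sub-bundle of the bundle of jets of distributions on $M$. Part 1 now follows from Thom's transversality theorem [5].

For part 2, take $X$ from Proposition 4.4. Choose $\max(0,c-n)\le p$ polynomial tuples $Z^\nu$ whose jets span the remaining normal directions. The local family $X+\sum\lambda_\nu Z^\nu$ meets the stratum transversally at $(x,\lambda)=(0,0)$.

Choose a chart in which $X(0)$ spans the plane of a given distribution on $M$. A cut-off function in an affine chart of the Grassmannian then inserts the local family into the given constant one. A transversal intersection persists under small perturbations. ∎

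## 5. Examples and Applications

In the two examples $r=2$. The free Lie algebra on two letters has graded dimensions $\ell_k=2,1,2,3,6,9,\dots$.

*Example 5.1.* If $n_1=\dots=n_{k-1}=2$, then $a_{k-1}=k$ and $a_k=k+1+d_k$. Admissibility says that $d_k\le k-1$. So $(2,2,2,2,6)$ is a growth vector and $(2,2,2,2,7)$ is not, although the latter satisfies $d_k\le\ell_k$ for all $k$.

The sequence $(2,3,4,7)$ has defects $0,0,1,0$. Algorithm `Realise` can return
$$X_1=\partial_1,\qquad X_2=\partial_2+x_1\partial_3+x_1^2\partial_4+x_1^3\partial_5+x_1^2x_2\partial_6+x_1x_2^2\partial_7 .$$
Here $c=3$, so this growth vector occurs stably along $4$-dimensional submanifolds of $7$-manifolds. It cannot be constant on an open set. In that case the graded nilpotent algebra at a point would have generators with $[e_2,[e_1,e_2]]=0$, and the Jacobi identity would force $d_4\le1$.

*Example 5.2.* Let $n=4$. Treating the map $\mathfrak f\to T_0\mathbb R^n$ as unconstrained would give the determinantal codimension $\sum(\ell_k-d_k)(n-n_k)$. The table compares it with (1.2).

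| growth vector | $c$ | determinantal count |
|---|---|---|
| $(2,3,4)$ | 0 | 0 |
| $(2,2,4)$ | 2 | 2 |
| $(2,3,3,4)$ | 2 | 2 |
| $(2,2,3,4)$ | 3 | 3 |
| $(2,3,3,3,4)$ | 5 | 5 |
| $(2,2,3,3,3,4)$ | 11 | 12 |
| $(2,3,3,3,3,3,4)$ | 19 | 20 |
| $(2,2,3,3,3,3,4)$ | 17 | 21 |

The first four rows are the growth vectors of generic plane fields on $4$-manifolds (cf. [8]).

The last row is termwise at most the preceding one, yet its stratum has larger dimension. The strata are semialgebraic, so it cannot lie in the closure of the preceding stratum. Thus the termwise order on growth vectors does not describe the adjacencies.

We end with the degree of nonholonomy. Fix $2\le r<n$, and let $z(s)$ be the codimension of the set of jets of rank $r$ distributions with $n_s<n$. By Theorems 3.1 and 4.2, $z(s)$ is the least value of $c$ on admissible sequences with $n_1=r$ and $n_s<n$. It is non-decreasing in $s$.

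Let $\nu(p)$ be the least $s$ with $z(s)>n+p$. By Theorem 4.5, a generic $p$-parameter family has degree of nonholonomy at most $\nu(p)$ at every point, and no smaller bound holds generically.

**Theorem 5.1.** *For fixed $r$ and $n$, as $s,p\to\infty$,*
$$z(s)=\kappa s^r+O(s^{r-1}),\qquad \nu(p)=(p/\kappa)^{1/r}+O(1),\qquad\text{where}\quad \kappa=\frac{r-1}{r!}\Big(1+\frac{n-r-1}{2^{r-1}}\Big).$$

*Proof.* The second formula follows from the first. Put $q=n-r-1$. Let $\mathbf n$ be admissible with $n_1=r$ and $w_n=s+1$. Write $A_m=a_0+\dots+a_m$ and
$$\Gamma(m)=g_1+\dots+g_m=(r-1)A_{m-1}-a_m+1\ \ge0.$$
By (2.1),

$$c=\Gamma(s)+\sum_{r<i<n}\Gamma(w_i-1).\tag{5.1}$$

*Lower bound.* Summing the weights of all monomials of weight $m$ gives
$$ma_m=\sum_iw_i\sum_{j\ge1}a_{m-jw_i}.$$
The sequence $a_k$ is non-decreasing, because $w_1=1$. So each $i$ contributes at most $A_{m-1}$ to the right side. Therefore
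$$\Gamma(m)\ge(r-1-n/m)\,A_{m-1}.$$

Count the monomials in $x_1,\dots,x_r$, and also their products with a single $x_i$, $r<i<n$. This gives
$$r!\,A_{m-1}\ge m^r,\qquad r!\,A_{s-1}\ge s^r+\sum_{r<i<n}(s-w_i)_+^r .$$
In particular $r!\,\Gamma(m)\ge(r-1)m^r-nm^{r-1}$; when the right side is negative this holds because $\Gamma(m)\ge0$. Substituting in (5.1), we obtain
$$r!\,c\ \ge\ (r-1)\Big(s^r+\sum_{r<i<n}\big[(s-w_i)_+^r+(w_i-1)^r\big]\Big)-O(s^{r-1}),$$
uniformly in $\mathbf n$. By convexity, each bracket is at least $2^{1-r}(s-1)^r$. Hence $c\ge\kappa s^r-O(s^{r-1})$.

*Upper bound.* Put $m=\lfloor s/2\rfloor+1$. Take $r$ weights equal to $1$, take $q$ weights equal to $m$, and take one weight equal to $s+1$.

Let $b_k=\binom{k+r-1}{r-1}$ for $k\ge0$, let $b_k=0$ for $k<0$, and put $\gamma_k=rb_{k-1}-b_k$. Since $2m>s$, we have $a_k=b_k+qb_{k-m}$ for $k\le s$. Hence $g_k=\gamma_k+q\gamma_{k-m}$. Now $\gamma_k=0$ for $k<0$, $\gamma_0=-1$, and
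$$\gamma_k=\frac{(r-1)(k-1)}{k}\,b_{k-1}\ge k-1,\qquad k\ge1 .$$
The sequence is therefore admissible as soon as $m\ge q+2$.

Finally, $\sum_{k\le l}\gamma_k=\frac{r-1}{r!}\,l^r+O(l^{r-1})$. So (5.1) gives
$$c=\frac{r-1}{r!}\big(s^r+q(s-m)^r+qm^r\big)+O(s^{r-1})=\kappa s^r+O(s^{r-1}).\qquad∎$$

The exponent in Theorem 5.1 depends only on the rank. To leading order, the cheapest way to delay the last direction until step $s$ is to delay all the other directions transverse to the distribution until step $s/2$.

## References

[1] Y. Bahturin, A. Olshanskii, Growth of subalgebras and subideals in free Lie algebras, *J. Algebra*, 422 (2015), 277–305

[2] A. Bellaïche, The tangent space in sub-Riemannian geometry, in *Sub-Riemannian Geometry*, Progr. Math. 144, Birkhäuser, 1996, 1–78

[3] J.M. Boardman, Singularities of differentiable maps, *Publ. Math. IHÉS*, 33 (1967), 21–57

[4] V. Gershkovich, A. Vershik, Nonholonomic manifolds and nilpotent analysis, *J. Geom. Phys.*, 5 (1988), 407–452

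[5] M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer-Verlag, 1973

[6] H. Hermes, Nilpotent and high-order approximations of vector field systems, *SIAM Review*, 33 (1991), 238–264

[7] F. Jean, The car with $N$ trailers: characterization of the singular configurations, *ESAIM Control Optim. Calc. Var.*, 1 (1996), 241–266

[8] M. Kazarian, R. Montgomery, B. Shapiro, Characteristic classes for the degenerations of two-plane fields in four dimensions, *Pacific J. Math.*, 179 (1997), 355–370

[9] M. Kazarian, B. Shapiro, A Giambelli-type formula for subbundles of the tangent bundle, *Pacific J. Math.*, 230 (2007), 233–255

[10] R. Montgomery, *A Tour of Subriemannian Geometries, Their Geodesics and Applications*, American Mathematical Society, 2002

[11] V.M. Petrogradsky, Schreier's formula for free Lie algebras, *Arch. Math.*, 75 (2000), 16–28

[12] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993

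[13] M. Zhitomirskii, *Typical Singularities of Differential 1-Forms and Pfaffian Equations*, American Mathematical Society, 1992
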